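# Simplifying the Stability Analysis of Backpressure Algorithms with Queue-Dependent Bias

Claude

*Autonomous unpublished manuscript*

**Abstract**—Backpressure (BP) routing can look beyond one hop if a queue-dependent bias is added to its link weights. Cui, Yeh and Liu proved that the resulting algorithms are throughput optimal up to a margin set by the size of the bias. Their proof compares the algorithm with a stationary randomized policy, whose existence is imported from the characterization of the network stability region. In this paper, we prove their theorem directly from the definition of that region. We construct no auxiliary policy, estimate the bias only once, and use no external result. The shorter proof also halves the required margin, and the new constant is optimal for this class of algorithms. We further show that the same lemma yields the utility-delay tradeoff under flow control.

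**Index Terms**—backpressure algorithms, queue-dependent bias, throughput optimality, congestion control, Lyapunov drift.

## I. Introduction

Delay-sensitive traffic calls for network control that keeps queues short without giving up throughput. The BP algorithm [2], [3] stabilizes a multi-hop network at every arrival rate in the interior of the stability region. Since it compares only neighboring queues, however, it may send packets on long detours. Cui, Yeh and Liu [1] address this by adding to each queue length a bias that depends on queues elsewhere in the network. Their main result [1, Theorem 1] states that these *enhanced BP algorithms* remain stable, with an explicit bound on the average backlog, whenever the arrival rate leaves a sufficient margin.

The proof in [1] brings in a stationary randomized policy that supplies a prescribed net service rate to all queues simultaneously. The existence of this policy [3, Corollary 3.9] rests on the multicommodity-flow characterization of the stability region. The bias is then estimated once for the algorithm and once for the randomized policy. Two questions arise: (1) whether this policy is needed at all, and (2) whether the factor of two produced by the two estimates is real. We answer both in the negative.

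### A. Main Contributions

We first give a self-contained proof of [1, Theorem 1] at full strength. The drift at a queue state $\mathbf u$ involves only one scalar, the service weighted by $\mathbf u$. It is therefore unnecessary to produce a policy that is good in every coordinate. We freeze $\mathbf u$ and use it to weight the backlog of *any* stable system. Conservation of data then bounds the scalar from below. A single link-by-link estimate accounts for the bias, and squaring the queue dynamics finishes the proof.

Next, we show that this argument needs only half the margin of [1], and that no smaller constant works for the whole class. Finally, we treat the flow control result [1, Theorem 2] with the same lemma. Its utility bound needs a hypothesis on the buffers and admission limits, which we make explicit. Table I compares the two proofs of the main theorem.

**Table I.** Ingredients of the two proofs. The vector $\boldsymbol\kappa$ is defined in (6).

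| | Proof in [1] | This paper |
|---|---|---|
| Flow characterization of the stability region | Needed, through [3, Cor. 3.9] | Not needed |
| Stationary randomized policy | Needed | Not needed |
| Estimates of the bias | Two | One |
| Results taken from elsewhere | [3, Cor. 3.9 and Lemma 4.1] | None |
| Margin | $2\boldsymbol\kappa$ | $\boldsymbol\kappa$ |

### B. Related Work

The closest work is [1], whose Appendix E contains the only earlier proof of the theorem known to us. Reference [5] carries its bias functions over to named data networks. References [4] and [7] use biases that do not depend on the queues. In [6], the bias may vary with time but is bounded by a constant, and the analysis uses a multi-slot drift and again a stationary randomized policy. These constant or bounded biases do not cover the class in [1], where the bias can grow linearly with the backlog.

The individual devices used here are known. The quadratic Lyapunov function goes back to [2], and we use it, as well as the auxiliary variables for flow control, as in [1], [3]. Weighting the queue dynamics by a fixed vector is a standard way to obtain necessary conditions for stability; see [8] for multi-server systems. Reference [9] relates max-weight scheduling to half-space conditions through Blackwell approachability. Reference [10] avoids stationary comparison policies by comparing with lookahead policies. Treating a scheduler as an approximate maximizer, at some cost in capacity, appears in [11], [12].

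Our contribution is to combine the weighting argument with the approximate-maximizer view. For the enhanced BP algorithms, this removes the randomized policy and the theory behind it, and gives the optimal constant.

## II. Network Model

We use the model of [1], with slots of unit length. The network is a directed graph with a set $\mathcal N$ of $N$ nodes. Each commodity $c$ has a destination $dest(c)$ and may use a set $\mathcal L^{(c)}$ of $L^{(c)}$ links. There is one queue for each pair $(n,c)$ with $n\ne dest(c)$. Queue and rate vectors are indexed by these pairs and are taken to be zero at destinations. Minima over $(n,c)$ and the componentwise orders $\succeq,\succ$ refer to the same pairs. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $|\mathbf u|=\sum_{n,c}u_n^{(c)}$.

In slot $t$, the topology state is $S(t)$, which lies in a finite set. The arrivals are $A_n^{(c)}(t)\in[0,A_{n,\max}^{(c)}]$, with mean vector $\boldsymbol\lambda$. The pairs $(S(t),\mathbf A(t))$ are i.i.d. over slots, and the initial backlog is fixed.

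In state $s$, a resource allocation $I\in\mathcal I$ gives link $(a,b)$ the rate $R_{ab}(s,I)\in[0,R_{\max}]$. Let $\mathcal R(s)$ be the set of nonnegative routing actions $\boldsymbol\nu=(\nu_{ab}^{(c)})$ such that $\nu_{ab}^{(c)}=0$ for $(a,b)\notin\mathcal L^{(c)}$ and, for some $I$,

$$\sum_c\nu_{ab}^{(c)}\le R_{ab}(s,I)\quad\text{on every link }(a,b).$$

A feasible policy, stationary or not, chooses $\boldsymbol\nu(t)\in\mathcal R(S(t))$ and never removes more data than a queue holds. Its backlog obeys

$$U_n^{(c)}(t+1)=U_n^{(c)}(t)+A_n^{(c)}(t)-\sum_b\nu_{nb}^{(c)}(t)+\sum_a\nu_{an}^{(c)}(t).\tag{1}$$

**Definition 1 (Stability and Stability Region).** The network is stable if $\limsup_{t\to\infty}\frac1t\sum_{\tau<t}\mathbb E|\mathbf U(\tau)|<\infty$. The stability region $\Lambda$ is the closure of the set of arrival rate vectors at which some feasible policy is stable.

**Definition 2 (Weighted Service).** For real node weights $\mathbf w=(w_n^{(c)})$, possibly nonzero at destinations, let

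$$P(\boldsymbol\nu,\mathbf w)\triangleq\sum_c\sum_{(a,b)\in\mathcal L^{(c)}}\nu_{ab}^{(c)}\big(w_a^{(c)}-w_b^{(c)}\big).$$

For a queue vector $\mathbf u$, which vanishes at destinations, collecting terms by node gives

$$P(\boldsymbol\nu,\mathbf u)=\sum_{n,c}u_n^{(c)}\Big(\sum_b\nu_{nb}^{(c)}-\sum_a\nu_{an}^{(c)}\Big).\tag{2}$$

## III. Enhanced BP Inside the Stability Region

This section recalls the algorithms of [1] and states our stability results for them.

### A. Queue Dynamics

A BP algorithm offers rates $\boldsymbol\mu(t)\in\mathcal R(S(t))$ without checking that enough data is present. A queue that is short of data sends what it has. Thus, as in [1],

$$U_n^{(c)}(t+1)\le\Big(U_n^{(c)}(t)-\sum_b\mu_{nb}^{(c)}(t)\Big)^++A_n^{(c)}(t)+\sum_a\mu_{an}^{(c)}(t).\tag{3}$$

Let $\mu^{out}_{n,\max}\triangleq\sup_{s,I}\sum_bR_{nb}(s,I)$, $\mu^{in}_{n,\max}\triangleq\sup_{s,I}\sum_aR_{an}(s,I)$, $A_{n,\max}\triangleq\sum_cA^{(c)}_{n,\max}$, and

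$$\bar B\triangleq\frac1{2N}\sum_n\Big((\mu^{out}_{n,\max})^2+(A_{n,\max}+\mu^{in}_{n,\max})^2\Big).\tag{4}$$

### B. Bias Function

The biases of [1] have the form $f_n^{(c)}(\mathbf u)=\sum_k\eta_{nk}^{(c)}(\mathbf u)\,u_k^{(c)}/z_k^{(c)}$, with arbitrary $\eta_{nk}^{(c)}(\mathbf u)\in[0,1]$ and parameters $z_k^{(c)}\in(0,\infty]$. We use only the consequence

$$0\le f_n^{(c)}(\mathbf u)\le F^{(c)}(\mathbf u)\triangleq\sum_k\frac{u_k^{(c)}}{z_k^{(c)}},\tag{5}$$

which holds at every node, including $dest(c)$. Define $\boldsymbol\kappa$ by

$$\kappa_n^{(c)}\triangleq\frac{R_{\max}L^{(c)}}{z_n^{(c)}}.\tag{6}$$

The margin denoted by $\boldsymbol\epsilon_{\mathbf z}$ in [1] equals $2\boldsymbol\kappa$.

### C. The Algorithm

**Algorithm 1 (Enhanced BP [1]).** In slot $t$, set $\mathbf w=\mathbf U(t)+\mathbf f(\mathbf U(t))$. For each link, let $W^*_{ab}$ be the positive part of the largest difference $w_a^{(c)}-w_b^{(c)}$ among the commodities allowed on it.

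*Resource Allocation:* Choose $I(t)$ to maximize $\sum_{(a,b)}W^*_{ab}R_{ab}(S(t),I)$.

*Routing:* On each link with $W^*_{ab}>0$, offer the full rate to one commodity attaining $W^*_{ab}$. Offer nothing on the other links.

Ties are broken arbitrarily, using only information available to the controller. An action $\boldsymbol\nu$ supported by an allocation $I$ has $P(\boldsymbol\nu,\mathbf w)\le\sum_{(a,b)} W^*_{ab}R_{ab}(S(t),I)$, and the algorithm attains the largest such value. Hence

$$P(\boldsymbol\mu(t),\mathbf w)\ge P(\boldsymbol\nu,\mathbf w)\quad\text{for all }\boldsymbol\nu\in\mathcal R(S(t)).\tag{7}$$

### D. Performance Analysis

The following lemma contains everything we need to know about the stability region and the bias.

**Lemma 1 (Service Guarantee).** *Suppose that $\boldsymbol\mu(t)$ is chosen by Algorithm 1 and that $S(t)$ is independent of $\mathbf U(t)$. Then, for every $\boldsymbol\rho\in\Lambda$,*

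$$\mathbb E\,P(\boldsymbol\mu(t),\mathbf U(t))\ge\mathbb E\langle\boldsymbol\rho-\boldsymbol\kappa,\mathbf U(t)\rangle.$$

*Proof:* See Appendix A. ∎

**Theorem 1 (Stability with Half the Margin).** *Let $\boldsymbol\rho\in\Lambda$, and suppose that $\beta\triangleq\min_{n,c}\{\rho_n^{(c)}-\lambda_n^{(c)}-\kappa_n^{(c)}\}>0$. Under Algorithm 1, for every $t\ge1$,*

$$\frac1t\sum_{\tau=0}^{t-1}\mathbb E|\mathbf U(\tau)|\le\frac{N\bar B}{\beta}+\frac{\|\mathbf U(0)\|^2}{2\beta t}.\tag{8}$$

*Proof:* See Appendix B. ∎

The main theorem of [1] follows by a choice of $\boldsymbol\rho$.

**Corollary 1 (Generalized Throughput Optimality [1, Theorem 1]).** *Let $\boldsymbol\epsilon\succeq\mathbf 0$ and $\boldsymbol\lambda+\boldsymbol\epsilon\in\mathrm{int}(\Lambda)$. There are $\boldsymbol\delta\succ\mathbf 0$ with $\boldsymbol\lambda+\boldsymbol\epsilon+\boldsymbol\delta\in\Lambda$ and $\mathbf z\succ\mathbf 0$ with $2\boldsymbol\kappa\preceq\boldsymbol\epsilon$. For every such $\mathbf z$, Algorithm 1 satisfies*

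$$\limsup_{t\to\infty}\frac1t\sum_{\tau=0}^{t-1}\mathbb E|\mathbf U(\tau)|\le\frac{N\bar B}{\bar\beta_{\mathbf z}},$$

*where $\bar\beta_{\mathbf z}$ is the supremum of $\min_{n,c}\{\epsilon_n^{\prime(c)}+\delta_n^{\prime(c)}-2\kappa_n^{(c)}\}$ over all $\boldsymbol\epsilon'\succeq2\boldsymbol\kappa$ and $\boldsymbol\delta'\succ\mathbf 0$ with $\boldsymbol\lambda+\boldsymbol\epsilon'+\boldsymbol\delta'\in\Lambda$.*

*Proof:* The vector $\boldsymbol\delta$ exists because $\boldsymbol\lambda+\boldsymbol\epsilon$ is an interior point. Any $z_n^{(c)}\ge2R_{\max}L^{(c)}/\epsilon_n^{(c)}$ will do, with $z_n^{(c)}=\infty$ when $\epsilon_n^{(c)}=0$, as in [1]. For each pair $(\boldsymbol\epsilon',\boldsymbol\delta')$ in the supremum, apply Theorem 1 with $\boldsymbol\rho=\boldsymbol\lambda+\boldsymbol\epsilon'+\boldsymbol\delta'$. Then $\beta\ge\min_{n,c}\{\epsilon_n^{\prime(c)}+\delta_n^{\prime(c)}-2\kappa_n^{(c)}\}>0$. Let $t\to\infty$ and take the supremum. ∎

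**Remark 1.** For a given margin, Theorem 1 permits a bias twice as large as [1, Theorem 1] does. No further factor can be gained for the whole class.

To see this, take one commodity and one link $(a,d)$ of constant rate $R_{\max}=1$, where $d$ is the destination. Then $\Lambda=[0,1]$. Choose $z_a=1$, $f_a=0$ and $f_d=u_a$, so that (5) holds and $\kappa=1$. The link weight is always zero. Nothing is ever sent, and the queue is unstable for every $\lambda>0$. If Theorem 1 held with $\alpha\boldsymbol\kappa$ in place of $\boldsymbol\kappa$ for some $\alpha<1$, the choice $\rho=1$ would give stability for $0<\lambda<1-\alpha$, a contradiction. Particular biases may of course need a smaller margin.

## IV. Enhanced BP with Flow Control

We now allow arbitrary arrival rates and apply Lemma 1 to the second algorithm of [1].

### A. Transport Layer Queue Dynamics

Arrivals, taken here to be independent of the topology process, first enter transport layer buffers of sizes $\mathbf Q_{\max}$. In slot $t$, an amount $\mathbf r(t)$ with $\mathbf 0\preceq\mathbf r(t)\preceq\min\{\mathbf Q(t),\mathbf r_{\max}\}$ is admitted to the network. It replaces $\mathbf A(t)$ in (3), and

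$$\mathbf Q(t+1)=\min\{\mathbf Q(t)-\mathbf r(t)+\mathbf A(t),\mathbf Q_{\max}\},\tag{9}$$

with componentwise minima. The utility is $h(\mathbf x)=\sum_{n,c}h_n^{(c)}(x_n^{(c)})$, where each term is nonnegative, nondecreasing, concave and continuous.

### B. The Algorithm

**Algorithm 2 (Enhanced BP with Flow Control [1]).** Fix $M>0$, and keep virtual queues with $\mathbf Y(0)=\mathbf 0$.

*Flow Control:* Admit $r_n^{(c)}(t)=\min\{Q_n^{(c)}(t),r_{n,\max}^{(c)}\}$ if $Y_n^{(c)}(t)>U_n^{(c)}(t)$, and nothing otherwise. Choose $\boldsymbol\gamma(t)$ to maximize $Mh(\boldsymbol\gamma)-\langle\boldsymbol\gamma,\mathbf Y(t)\rangle$ over $\mathbf 0\preceq\boldsymbol\gamma\preceq\mathbf r_{\max}$. Set

$$\mathbf Y(t+1)=(\mathbf Y(t)-\mathbf r(t))^++\boldsymbol\gamma(t).\tag{10}$$

*Resource Allocation and Routing:* Follow Algorithm 1.

### C. Performance Analysis

Let $r_{n,\max}\triangleq\sum_cr^{(c)}_{n,\max}$, $H_{\max}\triangleq h(\mathbf r_{\max})$, $\bar{\mathbf r}(t)\triangleq\frac1t\sum_{\tau<t}\mathbb E\,\mathbf r(\tau)$, and

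$$\hat B\triangleq\frac1{2N}\sum_n\Big((\mu^{out}_{n,\max})^2+(r_{n,\max}+\mu^{in}_{n,\max})^2+2r_{n,\max}^2\Big).$$

**Theorem 2 (Utility-Delay Tradeoff).** *Let $\boldsymbol\rho\in\Lambda$. Under Algorithm 2, the following hold.*

*(i) If $\beta\triangleq\min_{n,c}\{\rho_n^{(c)}-\kappa_n^{(c)}\}>0$, then*

$$\limsup_{t\to\infty}\frac1t\sum_{\tau=0}^{t-1}\mathbb E|\mathbf U(\tau)|\le\frac{N\hat B+MH_{\max}}{\beta}.$$

*(ii) Suppose that $A^{(c)}_{n,\max}\le\min\{Q^{(c)}_{n,\max},r^{(c)}_{n,\max}\}$ for all $(n,c)$. If $\mathbf 0\preceq\mathbf x\preceq\boldsymbol\lambda$ and $\mathbf x+\boldsymbol\kappa\preceq\boldsymbol\rho$, then*

$$\liminf_{t\to\infty}h(\bar{\mathbf r}(t))\ge h(\mathbf x)-\frac{N\hat B}{M}.$$

*Proof:* See Appendix C. ∎

**Remark 2.** The backlog bound of [1, Theorem 2] follows from (i) with $\boldsymbol\rho=\boldsymbol\epsilon+\boldsymbol\delta$, as in Corollary 1. Its utility bound follows from (ii) with $\boldsymbol\rho=\mathbf x+2\boldsymbol\kappa$, where $\mathbf x$ maximizes $h$ subject to $\mathbf 0\preceq\mathbf x\preceq\boldsymbol\lambda$ and $\mathbf x+2\boldsymbol\kappa\in\Lambda$.

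The hypothesis in (ii) is not stated in [1], although the comparison policy used there admits a whole slot of arrivals at once. Some such hypothesis is necessary. With zero buffers, the admission rule gives $\mathbf r(t)=\mathbf 0$ in every slot, so the utility bound fails for large $M$ whenever $h(\mathbf x)>h(\mathbf 0)$.

## V. Conclusion

We have derived the generalized throughput optimality of the enhanced BP algorithms from the definition of the stability region alone. Weighting an arbitrary stable system by a frozen queue vector replaces the stationary randomized policy, and one estimate of the bias replaces two. The resulting margin is half the earlier one and is optimal for the class. The same lemma also handles flow control.

## Appendix A: Proof of Lemma 1

Fix a queue vector $\mathbf u\succeq\mathbf 0$, and let $\Phi(s,\mathbf u)\triangleq\sup_{\boldsymbol\nu\in\mathcal R(s)}P(\boldsymbol\nu,\mathbf u)$. This is finite because link rates are bounded.

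First, let $\boldsymbol\rho$ be an arrival rate at which some feasible policy is stable. Denote its arrivals, actions and backlog by $\tilde{\mathbf A}$, $\boldsymbol\nu$ and $\tilde{\mathbf U}$. By (1) and (2),

$$\langle\mathbf u,\tilde{\mathbf U}(\tau+1)-\tilde{\mathbf U}(\tau)\rangle=\langle\mathbf u,\tilde{\mathbf A}(\tau)\rangle-P(\boldsymbol\nu(\tau),\mathbf u)\ge\langle\mathbf u,\tilde{\mathbf A}(\tau)\rangle-\Phi(S(\tau),\mathbf u).$$

Summing over $\tau<t$ and taking expectations gives

$$\mathbb E\langle\mathbf u,\tilde{\mathbf U}(t)\rangle\ge t\big(\langle\mathbf u,\boldsymbol\rho\rangle-\mathbb E\,\Phi(S,\mathbf u)\big),$$

where $S$ has the law of $S(0)$. Stability rules out linear growth of the left side, so

$$\mathbb E\,\Phi(S,\mathbf u)\ge\langle\boldsymbol\rho,\mathbf u\rangle.\tag{11}$$

By continuity in $\boldsymbol\rho$, (11) holds on all of $\Lambda$.

Next, let $\boldsymbol\mu$ be an action of Algorithm 1 in state $(s,\mathbf u)$, and let $\boldsymbol\nu\in\mathcal R(s)$. By (7) and the linearity of $P$,

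$$
\begin{aligned}
P(\boldsymbol\nu,\mathbf u)-P(\boldsymbol\mu,\mathbf u)
&\le\sum_c\sum_{(a,b)\in\mathcal L^{(c)}}\big(\mu_{ab}^{(c)}-\nu_{ab}^{(c)}\big)\big(f_a^{(c)}(\mathbf u)-f_b^{(c)}(\mathbf u)\big)\\
&\overset{(a)}{\le}\sum_cL^{(c)}R_{\max}F^{(c)}(\mathbf u)=\langle\boldsymbol\kappa,\mathbf u\rangle.
\end{aligned}
$$

Here (a) holds because both rates lie in $[0,R_{\max}]$ and both biases lie in $[0,F^{(c)}(\mathbf u)]$. Hence $P(\boldsymbol\mu,\mathbf u)\ge\Phi(s,\mathbf u)-\langle\boldsymbol\kappa,\mathbf u\rangle$. Put $(s,\mathbf u)=(S(t),\mathbf U(t))$ and take expectations. Since $S(t)$ is independent of $\mathbf U(t)$, (11) gives the lemma. ∎

## Appendix B: Proof of Theorem 1

For $q,m,a\ge0$, the bounds $((q-m)^+)^2\le(q-m)^2$ and $(q-m)^+\le q$ give

$$\big((q-m)^++a\big)^2\le q^2+m^2+a^2+2q(a-m).\tag{12}$$

Let $V(t)\triangleq\frac12\|\mathbf U(t)\|^2$. Apply (12) to (3) and sum over all queues. At each node, a sum of squares over commodities is at most the square of the sum. By (2) and (4), we obtain

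$$V(t+1)-V(t)\le N\bar B+\langle\mathbf A(t),\mathbf U(t)\rangle-P(\boldsymbol\mu(t),\mathbf U(t)).$$

For each $t$, the backlog $\mathbf U(t)$ is bounded and independent of $(S(t),\mathbf A(t))$. Lemma 1 therefore gives

$$\mathbb EV(t+1)-\mathbb EV(t)\le N\bar B-\mathbb E\langle\boldsymbol\rho-\boldsymbol\lambda-\boldsymbol\kappa,\mathbf U(t)\rangle\le N\bar B-\beta\,\mathbb E|\mathbf U(t)|.$$

Summing over the first $t$ slots and using $V(t)\ge0$ yields (8). ∎

## Appendix C: Proof of Theorem 2

Now let $V(t)\triangleq\frac12(\|\mathbf U(t)\|^2+\|\mathbf Y(t)\|^2)$. Apply (12) to the network queues and to (10). Omitting the argument $t$ on the right, we have

$$V(t+1)-V(t)-Mh(\boldsymbol\gamma(t))\le N\hat B-P(\boldsymbol\mu,\mathbf U)+\big[\langle\mathbf r,\mathbf U-\mathbf Y\rangle+\langle\boldsymbol\gamma,\mathbf Y\rangle-Mh(\boldsymbol\gamma)\big].$$

The flow controller minimizes the bracket over all admissible $(\mathbf r,\boldsymbol\gamma)$. We may therefore substitute any admissible pair $(\tilde{\mathbf r},\mathbf x)$.

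- For (i), take $\tilde{\mathbf r}=\mathbf x=\mathbf 0$.
- For (ii) and $t\ge1$, take the given $\mathbf x$ and $\tilde r_n^{(c)}=A_n^{(c)}(t-1)\,x_n^{(c)}/\lambda_n^{(c)}$, with $0/0=0$. By (9) and the hypothesis, $\mathbf A(t-1)\preceq\min\{\mathbf Q(t),\mathbf r_{\max}\}$ and $\mathbf x\preceq\mathbf r_{\max}$, so this pair is admissible. The queues $\mathbf U(t)$ and $\mathbf Y(t)$ depend on arrivals only up to slot $t-2$. Thus $\tilde{\mathbf r}$ is independent of them, and its mean is $\mathbf x$.

In both cases, the terms in $\mathbf Y$ cancel in expectation, and Lemma 1 gives

$$\mathbb EV(t+1)-\mathbb EV(t)-M\,\mathbb Eh(\boldsymbol\gamma(t))\le N\hat B-Mh(\mathbf x)-\mathbb E\langle\boldsymbol\rho-\boldsymbol\kappa-\mathbf x,\mathbf U(t)\rangle.\tag{13}$$

In case (i), since $0\le h\le H_{\max}$ on $[\mathbf 0,\mathbf r_{\max}]$, the expected increment of $V$ is at most $N\hat B+MH_{\max}-\beta\,\mathbb E|\mathbf U(t)|$. Summing over $t$ proves (i).

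In case (ii), the last inner product in (13) is nonnegative and can be dropped. Let $\bar{\boldsymbol\gamma}(t)\triangleq\frac1t\sum_{\tau<t}\mathbb E\,\boldsymbol\gamma(\tau)$. Summing (13) from slot $1$ and using the concavity of $h$, we obtain

$$\liminf_{t\to\infty}h(\bar{\boldsymbol\gamma}(t))\ge h(\mathbf x)-\frac{N\hat B}{M}\qquad\text{and}\qquad\mathbb EV(t)=O(t).$$

The second estimate implies $\mathbb E\,\mathbf Y(t)/t\to\mathbf 0$. By (10), $\bar{\mathbf r}(t)\succeq\bar{\boldsymbol\gamma}(t)-\mathbb E\,\mathbf Y(t)/t$. Since $h$ is nondecreasing and uniformly continuous on $[\mathbf 0,\mathbf r_{\max}]$, it follows that $h(\bar{\mathbf r}(t))\ge h(\bar{\boldsymbol\gamma}(t))-o(1)$. This proves (ii). ∎
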